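# Thermal and Non-Thermal Critical Points of the Many-Body Localization Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover argued from strong subadditivity that eigenstates at a continuous transition between a many-body localized (MBL) phase and an ergodic phase have thermal entanglement entropy. We strengthen this constraint and realize two scenarios that lie outside it. In any dimension, one-sided continuity at leading order in the volume already forces the critical reduced density matrices to be Gibbs states. If the critical point has no local integral of motion, continuity need not be assumed: it follows from both sides, and non-thermal eigenstates are exponentially rare. We then solve two chains with three-site interactions and independent disorder, each with a many-body mobility edge. In the first, the transition is first order and the entanglement has no diverging crossover length. In the second, it is continuous and the critical point obeys an area law, which had been thought impossible. Both delocalized phases are non-ergodic insulators.

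## I. Introduction

A strongly disordered quantum system can fail to thermalize even at nonzero energy density [2]. In such an MBL phase there are local integrals of motion (LIOMs), and the entanglement entropy (EE) of eigenstates obeys an area law. In one dimension this has been proved under a level-spacing assumption [3], and recently without one for chains with heavy-tailed weak links [4]. In a delocalized phase the EE obeys a volume law. We call that phase *ergodic* if the coefficient is the thermal entropy density, and *non-ergodic* otherwise. What can happen at a transition out of MBL?

Grover [1] obtained a general constraint from the concavity of the EE: at a continuous transition into an ergodic phase, the critical EE is thermal. He also concluded that a continuous transition into a non-ergodic phase cannot have an area-law critical point. Among the questions he left open are the following.

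1. Can the transition be first order, with no diverging length on either side?
2. Does some Hamiltonian have a continuous transition into a non-ergodic delocalized phase?
3. Must such a phase conduct?

Later work has focused on the continuity hypothesis. Numerics and renormalization schemes suggest that local entropies jump at the generic transition, although a length still diverges [5–7]. Harris-type bounds constrain that length [8]. First-order features have been seen numerically in a constrained chain [9], and non-ergodic metals have been proposed in quasiperiodic systems [10]. A mobility edge between phases that satisfy and violate weak eigenstate thermalization (ETH) has been constructed in a deterministic hierarchical chain [11]. We know of no rigorous answer to the first question, and of no counterexample to the exclusion of an area law.

In this paper we strengthen Grover's theorem (Sec. II) and answer the three questions with explicit models (Sec. III). Table I compares the results. The proofs for the models are in the appendices.

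| Transition out of MBL | Ref. [1] | This paper |
|---|---|---|
| Continuous, into an ergodic phase | Critical EE is thermal | Critical reduced states are Gibbs, under a weaker hypothesis |
| No LIOM at the transition | Not considered | Continuity follows, and non-thermal eigenstates are exponentially rare |
| First order | Not excluded, thought unlikely | Occurs, into a non-ergodic phase |
| Continuous, into a non-ergodic phase, with critical area law | Excluded | Occurs |

*Table I. Constraints and scenarios.*

## II. Constraints on Critical Eigenstates from Relative Entropy

### A. Stiffness of the Gibbs state

Consider $H=\sum_x h_x$ on a $d$-dimensional torus of $V=L^d$ sites with finite local dimension. The $h_x$ are translates of independent random operators, drawn from a law $P_g$ on a fixed compact set of finite-range terms. The law (in the weak topology) and the inverse temperature $\beta_g$ depend continuously on a parameter $g$. A mobility edge is the case in which only $\beta_g$ varies.

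We assume that no thermodynamic transition intervenes: at each $\beta_g$, every configuration of couplings on $\mathbb Z^d$ has a unique Gibbs (KMS) state $\omega$. This holds at all temperatures for $d=1$, and at high temperature for any $d$ [12]. We use one standard fact [12].

**(F)** If couplings converge locally, every local limit of their Gibbs states is a Gibbs state of the limiting couplings.

By uniqueness and compactness, $\omega$ is then continuous in the couplings and in $g$. The mean energy density $e$, the pressure $p=\lim V^{-1}\mathbb E\log Z$, and $s_{\rm th}=\beta e+p$ are continuous in $g$.

Let $\overline S(l,g)$ be the EE of a cube of side $l$, averaged over its position, over disorder, and over an eigenbasis with canonical weights. As in Ref. [1], $L\to\infty$ is taken at fixed $l$. If the limit does not exist, we mean any limit point. A parameter $g$ is ergodic if $\overline S(l,g)/l^d\to s_{\rm th}(g)$.

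For a state $\sigma$ on a cube or torus $\Lambda$, and a fixed finite region $A$, define

$$\Delta_A(\sigma)=\frac1{|\Lambda|}\sum_{x:\,A+x\subset\Lambda}\|\sigma_{A+x}-\omega_{A+x}\|_1 .$$

Write $\rho_\Lambda$ for the finite-volume Gibbs state and $D$ for relative entropy. Translation-invariant analogues of the next lemma are well known [13].

**Lemma 1.** *Fix $g_c$, $A$ and $\epsilon>0$. There is $\eta>0$ such that, for $g$ near $g_c$, all large $\Lambda$ and all couplings, $D(\sigma\|\rho_\Lambda)\le\eta|\Lambda|$ implies $\Delta_A(\sigma)\le\epsilon$.*

*Proof.* Choose Hermitian $O_x$ on $A+x$, with $\|O_x\|\le1$, that attain the trace norms. Put $Y=\sum_xO_x$ and $\rho^\lambda\propto e^{-\beta H_\Lambda+\lambda Y}$. The Gibbs variational principle and convexity in $\lambda$ give

$$\lambda\sigma(Y)\le D(\sigma\|\rho_\Lambda)+\log\frac{{\rm tr}\,e^{-\beta H_\Lambda+\lambda Y}}{{\rm tr}\,e^{-\beta H_\Lambda}}\le \eta|\Lambda|+\lambda\rho^\lambda(Y).$$

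As $\lambda\to0$, $g\to g_c$ and $x$ recedes from the boundary, $\rho^\lambda(O_x)-\omega(O_x)\to0$ uniformly in the couplings and in the $O$'s. Otherwise compactness and (F) would give two Gibbs states for the same couplings. Fix $\lambda$ so that $\rho^\lambda(Y)-\omega(Y)\le\epsilon|\Lambda|/2$ for large $\Lambda$ and $g$ near $g_c$, and take $\eta=\lambda\epsilon/2$. ∎

### B. Continuous transitions

**Theorem 1.** *Suppose that ergodic parameters $g_j\to g_c$ satisfy*

$$\overline S(l,g_c)\ge\liminf_j\overline S(l,g_j)-o(l^d)\qquad(l\to\infty).$$

*Then at $g_c$ the average of $\Delta_A(\psi)$ over disorder and eigenstates tends to zero as $L\to\infty$, for every $A$.*

*Proof.* Subadditivity gives $\overline S(kl,g_j)\le k^d\,\overline S(l,g_j)$, so $\overline S(l,g_j)\ge s_{\rm th}(g_j)l^d$. Hence $\overline S(l,g_c)\ge s_{\rm th}(g_c)l^d-o(l^d)$. For a cube $Q$ of side $l$,

$$D(\psi_Q\|\rho_Q)=\beta\langle H_Q\rangle_\psi+\log Z_Q-S(\psi_Q).$$

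The average of the right side is $(\beta e+p)l^d-\overline S(l,g_c)+o(l^d)=o(l^d)$. By Markov's inequality, Lemma 1 applies to $\psi_Q$ with probability tending to one as $l\to\infty$. Averaging over the position of $Q$ proves the claim. ∎

The hypothesis allows a subextensive jump and says nothing about the MBL side. The conclusion covers every local observable and every Rényi entropy of a fixed region.

### C. Can continuity be derived?

Let $O^T=T^{-1}\int_0^TO(t)\,dt$. We say that $g_c$ has *no LIOM* if, in the infinite system, every local Hermitian $O$ has zero Mazur weight [14]:

$$\lim_{T\to\infty}\mathbb E\,\omega\big[(O^T-\omega(O))^2\big]=0. \tag{1}$$

It is known that decaying autocorrelations control eigenstate expectation values [14, 15]. Exponentially small fractions of non-thermal eigenstates were obtained by Mori for translation-invariant systems [16]. We obtain such a bound with disorder, throughout a neighborhood of $g_c$.

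**Theorem 2.** *Suppose that $g_c$ has no LIOM. For every $A$ and $\epsilon>0$ there are $c,\delta>0$ such that the following holds for $|g-g_c|<\delta$ and large $L$. With probability at least $1-e^{-cV}$ over the disorder, in every eigenbasis, the eigenstates with $\Delta_A(\psi)>\epsilon$ have total Gibbs weight at most $e^{-cV}$.*

*Proof.* Let $\{O^a\}$ be an orthonormal basis of Hermitian operators on $A$, whose Hilbert space has dimension $D_A$. Put

$$Y_x=D_A\sum_a\big(O_x^{a,T}-\omega(O^a_x)\big)^2 .$$

An eigenstate assigns the same value to $O$ and $O^T$. Cauchy–Schwarz therefore gives

$$\|\psi_{A+x}-\omega_{A+x}\|_1^2\le\langle\psi|Y_x|\psi\rangle. \tag{2}$$

By (1), choose $T$ so that $\mathbb E\,\omega(Y_0)<\epsilon^2/4$ at $g_c$. By the Lieb–Robinson bound [12] and (F), we may replace $Y_x$ by an operator on a fixed cube $A'+x$. We may also replace $\omega(Y_x)$ by a continuous function of the couplings in that cube. Both errors can be made arbitrarily small, uniformly for $g$ near $g_c$. Hoeffding's inequality for finitely dependent variables then gives $V^{-1}\sum_x\omega(Y_x)\le\epsilon^2/2$, except with exponentially small probability.

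Let $\sigma$ be the normalized restriction of the Gibbs state to the eigenstates with $\Delta_A>\epsilon$, and let $w$ be their weight. Then $D(\sigma\|\rho)=-\log w$. By (2), $V^{-1}\sum_x\sigma(Y_x)\ge\epsilon^2$. So $\Delta_{A'}(\sigma)$ exceeds a positive constant, and Lemma 1 forces $-\log w>\eta V$. ∎

It follows that $\overline S(l,g)$ tends to its thermal value as $g\to g_c$ from *either* side. The exponential bound also covers any energy shell of Gibbs weight $e^{-o(V)}$. In particular, a jump in local entanglement requires LIOMs at the transition itself.

## III. Scenarios with a Non-Thermal Transition Point

### A. Two constrained chains

Take a ring of odd length $L$ and fix $q\ge2$. Each site is empty ($\circ$) or holds a particle. In model I a particle carries one color $a\in\{1,\dots,q\}$. In model II it carries an ordered pair of colors. The move $T_x$ acts on sites $x-1,x,x+1$:

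$$\text{I:}\quad |a,\,b,\,\circ\rangle\mapsto|a,\,\circ,\,b\rangle,$$

$$\text{II:}\quad |(a,a'),\,(b,b'),\,\circ\rangle\mapsto|(a,b),\,\circ,\,(b',a')\rangle .$$

It annihilates all other occupation patterns. The Hamiltonian is

$$H=\sum_x(\mu+h_x)n_x-\sum_xJ_x\big(e^{i\theta_x}T_x+{\rm h.c.}\big),\qquad J_x=\exp\big(-\exp(u_x^{-4})\big). \tag{3}$$

Here $h_x$, $\theta_x/2\pi$ and $u_x$ are independent and uniform on $(0,1)$. Every $J_x$ is positive, but some are extremely small.

Without colors, this is a disordered particle-conserving East model [17], whose Hilbert space unfreezes at half filling [18]. We call it the *occupation model*.

Given the occupations, the colors fill a set of $q$-state slots. We label the slots so that every move preserves the content of every label.

* In model I, label the particles in their order around the ring.
* In model II, read particles as opening brackets and holes as closing brackets. Label a particle's first slot by its site, and its second slot by the site of its matching hole. Label the second slots of unmatched particles in their order around the ring.

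Let $N<L$ be the particle number. For $N<L/2$ no label can travel around the ring. For $N>L/2$, the labels defined by order can do so. We call these *mobile* and the others *static*. The number of mobile labels is

$$M_{\rm I}=N\,\mathbf 1_{N>L/2},\qquad M_{\rm II}=(2N-L)_+ .$$

Number the mobile labels starting from a chosen bond, the *seam*. Moves act trivially on labels, except that carrying a mobile label across the seam applies their cyclic shift $\tau^{\pm1}$. Thus $H=\bigoplus_\varphi H(\varphi)\otimes1$, where $e^{i\varphi}$ is the eigenvalue of $\tau$ and $H(\varphi)$ is the occupation model with a flux.

**Lemma 2.** *Almost surely, every joint eigenspace of $H$ and $N$, with $N<L$, has the form $\psi\otimes\mathcal E_{\rm st}\otimes\mathcal E_\varphi$. Here $\psi$ is a single eigenvector of $H(\varphi)$, $\mathcal E_{\rm st}$ is the color space of the static labels, and $\mathcal E_\varphi$ is a single eigenspace of $\tau$ (absent if $M=0$).*

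The spectrum is degenerate, so the eigenbasis matters. We call an eigenbasis *standard* if every static label has a definite color.

**Theorem 3.** *There is $C=C(q)$ with the following property. Weight the eigenstates by any density matrix that is a function of $H$ and $N$. Suppose that $N/L\to n<1$ in probability, with $n\ne\frac12$ in model I. Then, for all $l$,*

$$\overline S(l)\ge s(n)\,l-C\quad\text{in every eigenbasis},$$

$$\overline S(l)\le s(n)\,l+C\quad\text{in a standard eigenbasis},$$

*where*

$$s_{\rm I}(n)=\mathbf 1_{n>1/2}\;n\log q,\qquad s_{\rm II}(n)=(2n-1)_+\log q. \tag{4}$$

So a standard eigenbasis is the least entangled one up to a constant. We use it from now on.

The mechanism is simple. Weak links localize the occupations at every filling. Above half filling, however, an extremely weak process moves the mobile colors around the ring. Nothing else splits the color states, so this process selects shift-invariant ones. Typical shift-invariant states are locally maximally mixed [19].

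The factorization is that of Ogata and Shiba [20]. Ippoliti and Long used a periodic clock in a related way, to transfer Floquet eigenstates to a static Hamiltonian [21]. The new ingredients here are a kinetic constraint that switches the winding on at a critical density, and the color rule of model II.

To obtain a mobility edge, take $\mu$ large and use canonical weights. By Lemma 1, $N/L$ concentrates at its Gibbs value $n(\beta)$. Put $\nu=\beta\mu$ and $z=Qe^{-\nu}$, with $Q=q$ in model I and $Q=q^2$ in model II. The convergent high-temperature expansion shows that, as $\mu\to\infty$, $n$ and $dn/d\nu$ approach $z/(1+z)$ and its derivative, uniformly for bounded $\nu$. Hence $n(\beta)$ crosses $\frac12$ with nonzero slope at some $\beta_c\approx\mu^{-1}\log Q$. Near the corresponding energy density $e_c$, eigenstates obey an area law for $e<e_c$ and a volume law for $e>e_c$.

### B. Can the transition be first order?

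Model I shows that it can. Below $e_c$ we have $\overline S(l)\le C$, while above it $\overline S(l)\ge\frac12l\log q-C$. Thus $\overline S(l)$ jumps at $e_c$ for every $l>4C/\log q$.

The constant $C$ does not depend on the energy. On each side, the asymptotic form of $\overline S(l)$ therefore holds with bounded error at all $l$, all the way to the transition. There is no critical regime and no diverging crossover length. The size of the kinetically connected clusters does diverge [18], but it leaves no trace in these entropies.

The delocalized phase is non-ergodic because the occupations stay localized. They account for at most $\log2$ of thermal entropy per site, so $s_{\rm I}/s_{\rm th}\to1$ as $q\to\infty$.

### C. Can the critical point obey an area law?

In model II, Eq. (4) gives $s\propto(e-e_c)_+$. At $e_c$ itself, $\overline S(l)\le C$. Moreover, $\overline S(l)$ is continuous at $e_c$ for every fixed $l$ (Appendix C). On the delocalized side, the EE is bounded for $l\lesssim\xi$ and follows a volume law for $l\gg\xi$, where $\xi=1/s\sim(e-e_c)^{-1}$.

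This realizes the continuous transition into a non-ergodic phase proposed in Ref. [1]. It also contradicts the exclusion there of an area-law critical point. That exclusion treats the slope of $\overline S$ at $l\ll\xi$ as exactly zero. Continuity only makes the slope tend to zero, which is compatible with concavity when $s\to0$ as well.

### D. Must a delocalized phase conduct?

Neither of these phases conducts. Only $T_c$ and $T_{c+1}$ straddle the bond $(c,c+1)$. The particle and energy currents through it are therefore bounded by a constant times $j_c=J_c+J_{c+1}$.

For large $t$, the event $j_c\le1/t$ has probability at least $(\log\log2t)^{-1/2}$, independently for alternate bonds. Such a bond passes only $O(1)$ charge and energy in time $t$. Every bond has one of them within mean distance $O(\sqrt{\log\log t})$. So in the thermodynamic limit, and in any state, the mean charge and energy transferred across a bond are $O(\sqrt{\log\log t})$.

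## IV. Discussion

Theorems 1 and 2 give two separate routes to a thermal critical point: a weak form of continuity, or the absence of LIOMs at the transition. Theorem 3 shows that outside these hypotheses locality and independent disorder impose less than was expected. They forbid neither a first-order jump nor a continuous transition with a critical area law.

The models have definite limitations.

* They are fine-tuned. They rely on exact constraints, periodic boundary conditions and very broad disorder.
* Their area laws concern the least entangled eigenbasis of a degenerate spectrum. Their volume laws hold in every eigenbasis.
* We work in the regime $L\gg l$ of Ref. [1], and claim nothing about subsystems of size proportional to $L$.
* Their transitions are transitions of eigenstates between two insulators. That eigenstates and dynamics can disagree was suggested in Ref. [22].

We have not constructed a first-order transition into a fully ergodic phase. Nor have we decided whether generic chains, such as the random-field Heisenberg model, satisfy the hypothesis of Theorem 1 or Theorem 2. Both questions remain open.

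## Appendix A: Eigenspaces

In the occupation model we drop $\mu$, which does not affect eigenvectors. We write $\bullet$ for a particle.

**Labels.** A move exchanges a particle with an adjacent matched pair:

$$\bullet(\bullet\circ)\leftrightarrow(\bullet\circ)\bullet .$$

All other brackets keep their partners. In model II, let $p$ be the label of the outer particle's second slot. Before the move, the four slots have labels $(x-1,p),(x,x+1)$. Afterwards they have labels $(x-1,x),(x+1,p)$. Comparison with $T_x$ shows that every label keeps its color.

If $N<L/2$, all particles are matched and there are unmatched holes. No move involves an unmatched hole, so nothing crosses it. In model I we count particles starting from such a hole, and all labels are static.

**Winding.** Let $L/2<N<L$, with $K=L-N$ holes and $2N-L$ unmatched particles. By induction on the nesting, every matched word can be turned into a string of pairs $\bullet\circ$. Pairs pass freely through unmatched particles, so every configuration is connected to $(\bullet\circ)^K\bullet^{2N-L}$. Passing one particle through all the pairs rotates this configuration by one site. Hence the whole sector is connected.

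The winding number of a closed loop of moves is the net number of particles crossing any one bond. Carry the last pair to the right past all unmatched particles, and then rotate twice to the right. This closes a loop with total hole displacement $(2N-L)+2K=L$. So loops of winding number $\pm1$ exist.

In model I, a loop of winding number $r$ shifts the mobile labels by $r$. For model II, extend the configuration periodically and introduce a height that rises by one at each particle and falls by one at each hole. The unmatched particles are the last upward steps from each level, and moves keep each mobile label at its level. The loop changes all heights by $-2r$, so it shifts the mobile labels by $2r$.

Thus $H(\varphi)$ is gauge equivalent to $H[\Phi]$, the occupation model with hoppings $-J_x$ and an extra phase $e^{i\Phi}$ on one $T_x$. Here $\Phi=\sum_x\theta_x\pm w\varphi$, with $w=1$ in model I and $w=2$ in model II. Since $M_{\rm II}$ is odd, distinct $\varphi$ give distinct $\Phi$ modulo $2\pi$ in both models.

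**Level spacings.** Consider $\sum_xh_xn_x+W$ on at most $m$ sites, where $W$ is independent of $h$ and $\|W\|\le m$. We claim that

$$\Pr(\text{minimal level spacing}\le\gamma)\le16\,m\,2^m\gamma^{2/4^m},\qquad 0<\gamma<1. \tag{A1}$$

It suffices to treat exactly $m$ sites. Along a line $h+tv$ with $v_x=2^{-x}$, the discriminant $\prod_{i\ne j}(E_i-E_j)$ is a polynomial in $t$ of degree $P=2^m(2^m-1)$. Its leading coefficient is $\prod_{\sigma\ne\sigma'}v\cdot(\sigma-\sigma')$, which has modulus at least $2^{-mP}$. At points of the unit cube with a spacing at most $\gamma$, its modulus is at most $\gamma^2(4m)^P$.

Pólya's inequality states that a monic polynomial of degree $P$ has modulus at most $a^P$ on a real set of length at most $4a$. So the exceptional $t$ have measure at most $16m2^m\gamma^{2/P}$. Integrating over parallel lines multiplies this by at most $\sum_xv_x\le1$, which proves (A1).

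In particular, all occupation Hamiltonians used below almost surely have simple spectrum.

**Distinct fluxes.** It remains to show that $H[\Phi]$ and $H[\Phi+\alpha]$ almost surely share no eigenvalue when $\alpha\notin2\pi\mathbb Z$. The argument is related to proofs that generic periodic graphs have no flat bands [23].

The resultant of the two characteristic polynomials is a polynomial in $J$, $h$ and $e^{\pm i\Phi}$. These parameters have a joint density, so it suffices to show that the resultant is not identically zero.

Suppose that it is. Set all $J_x=t$, with $t$ small and $h$ generic. The eigenvalues are analytic branches $E_\sigma(t,h,\Phi)$, close to the distinct classical energies $\sigma\cdot h$. By analyticity, one configuration $\sigma$ satisfies

$$E_\sigma(t,h,\Phi)=E_\sigma(t,h,\Phi+\alpha)$$

identically. The coefficients of the perturbation series in $t$ are rational in $h$, with poles only where $(\sigma-\sigma')\cdot h=0$ for some $\sigma'\neq\sigma$. The identity therefore persists at $h=-\sigma$, where $\sigma$ is the unique classical ground state of the sector. For small $t>0$, $H[0]$ and $H[\alpha]$ then have the same ground energy.

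But $H[0]$ has nonpositive hopping amplitudes on a connected graph. By Perron–Frobenius, equal ground energies require a trivial phase around every loop. A loop of winding number one has phase $\alpha$, which is a contradiction. This proves Lemma 2. ∎

## Appendix B: Cutting an eigenstate at a bond

This appendix uses weak links to bypass small denominators, as does Ref. [4]. We need an estimate that also holds for arbitrary color states, so we give the proof in full.

To *cut* the bond $c=(c,c+1)$ is to delete $T_c$ and $T_{c+1}$ from $H$. The deleted operator has norm at most $j_c$. For an interval $B$, let $H_B$ contain the terms supported in $B$. A *component* of $B$ is a class of occupation configurations connected by moves inside $B$.

Let $X$ be a unitary of the occupation model on $B$ that preserves components, and suppose that the seam is not inside $B$. Within a component, each $|\sigma'\rangle\langle\sigma|$ is a product of moves and occupation projectors. So $X$ is a polynomial in the moves and densities of $B$. The same polynomial in the colored operators is supported in $B$ and acts as $X\otimes1$. It leaves the reduced state outside $B$ unchanged.

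Let $\hat m_R$ count the mobile labels located in a set of sites $R$. Define $\kappa(X)$ as the largest change that $X\otimes1$ can produce in $S(R)$ or in $\langle\hat m_R\rangle$, over all states and all $R$. It is subadditive under products. With $\mathsf d$ the local dimension,

$$\kappa(X)\le2|B|\log\mathsf d, \tag{B1}$$

$$\kappa(X)\le2\varepsilon|B|\log\mathsf d+(1+\varepsilon)\,h_2\!\Big(\frac{\varepsilon}{1+\varepsilon}\Big)\quad\text{if }\|X-1\|\le\varepsilon\le 1, \tag{B2}$$

where $h_2$ is the binary entropy. To see this, write $S(R)=S(R\cap B\,|\,R\setminus B)+S(R\setminus B)$. The last term is unchanged, and (B2) is the continuity bound for conditional entropy [24]. Similarly, $\hat m_{R\setminus B}$ commutes with $X$, and $0\le\hat m_{R\cap B}\le|B|$.

**Lemma 3.** *Let $I$ be an interval, possibly depending on the $J$'s, that contains a fixed bond $x$ and not the seam. There is a component-preserving unitary $X$ that maps the eigenvectors of $H_I$ cut at $x$ to those of $H_I$. It satisfies $\mathbb E\,\kappa(X)\le C_0$, with $C_0$ independent of $I$.*

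*Proof.* For $k\ge1$, let $a_k$ minimize $j_c$ over $x-2^{k+1}\le c<x-2^k$. Let $b_k$ minimize it over $x+2^k<c\le x+2^{k+1}$. If a window reaches an end of $I$, use that end instead, with $j=0$. The blocks $B_k=(a_k,b_k]$ increase to $I$, and $|B_{k+1}|\le m_k:=2^{k+3}$.

Call scale $k$ *good* if both of the following hold.

* $j_{a_k}$ and $j_{b_k}$ are at most $\exp(-9^{m_k})$.
* $H_{B_{k+1}}$ cut at $a_k$ and $b_k$ has all level spacings larger than $\exp(-8^{m_k})$, with or without a further cut at $x$.

If $u_c,u_{c+1}\le(3m)^{-1/4}$, then $j_c\le\exp(-9^m)$. This event has probability $(3m)^{-1/2}$, and each window contains $2^{k-1}$ independent trials. The blocks depend only on the $J$'s, so (A1) applies conditionally on $J$ and $\theta$. Together these give

$$\Pr(k\text{ is not good})\le c_1e^{-c_22^{k/2}}. \tag{B3}$$

At a good scale, restoring the bonds $a_k$ and $b_k$ is a perturbation much smaller than the level spacing. Each eigenvector moves by $O(e^{8^{m_k}-9^{m_k}})$. Therefore the unitary $U_k$ that maps old eigenvectors to new ones satisfies

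$$\|U_k-1\|\le\varepsilon_k=O\big(2^{m_k}e^{8^{m_k}-9^{m_k}}\big).$$

The same holds for the unitary $U_k'$ defined with $x$ also cut. Both preserve the components of $B_{k+1}$, because an eigenvector with a simple eigenvalue lies in one component and nearby vectors are not orthogonal.

We now construct the required unitary $X_k$ for each $B_k$. At a good scale set $X_{k+1}=U_kX_kU_k'^\dagger$. For $X_1$, and at any other scale, match the two eigenbases arbitrarily within each component and use (B1). By (B1) and (B2),

$$\kappa(X)\le{\rm const}+\sum_k2m_k\log\mathsf d\;\mathbf 1_{k\text{ not good}},$$

where the constant includes the summable contributions of the good scales. By (B3) the expectation is bounded. ∎

## Appendix C: Entanglement of the eigenstates

**Reduction to colors.** Fix $A=(x,y]$ of length $l$. Choose $k$ with $16\cdot2^k\le L<32\cdot2^k$, and let $a,b$ be the weakest bonds in the scale-$k$ windows about $x$. Put the seam at $a$. Moving the seam only regauges $\psi$ in Lemma 2.

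The ring cut at $a$ and $b$ does not depend on $\varphi$. By the estimates leading to (B3), with probability $1-o(1)$ we have $j_a,j_b\le\exp(-9^L)$, and the cut ring has level spacings above $\exp(-8^L)$. Then every eigenvector $\psi$ of every $H(\varphi)$ is within $o(1)$ of an eigenvector of the cut ring.

Apply Lemma 3 to $(a,b]$ at the bond $x$, and then to $(x,b]$ at the bond $y$. Let $\kappa$ be the sum of the two costs, so that $\mathbb E\kappa\le2C_0$. These unitaries turn an eigenstate $\Psi=\psi\otimes\chi$ into $\psi_A\otimes\psi'\otimes\chi$, up to an $o(1)$ error. Here $\psi_A\otimes\psi'$ is an eigenvector of the ring cut at $a,x,y,b$, so it lies in a single component on each of the four pieces.

Moves within these pieces carry no label into or out of $A$. Hence the set $\Lambda_A$ of labels located in $A$ is definite, and their arrangement depends only on the occupations in $A$. The EE of the cut state is therefore the entropy $S(\Lambda_A;\chi)$ of those labels in $\chi$. The set $\Lambda_A$ depends only on $\psi$, and contains some number $m\le l$ of consecutive mobile labels. We obtain

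$$|S(A;\Psi)-S(\Lambda_A;\chi)|\le\kappa+o(1),\qquad|\langle\hat m_A\rangle_\Psi-m|\le\kappa+o(1). \tag{C1}$$

The translates of $\hat m_A$ sum to $lM$. The disorder and the weights are translation covariant. So the average of $\langle\hat m_A\rangle\log q$ is $l\,\mathbb E[M/L]\log q$, which tends to $s(n)l$.

**Upper bound.** In a standard basis the static labels are in a product state, so $S(\Lambda_A;\chi)\le m\log q$. With (C1), this gives the upper bound of Theorem 3, with $C=2C_0(1+\log q)$.

**Lower bound.** We may assume $s(n)>0$, so that $M\to\infty$. We adapt the argument of Ref. [19]. Let $P$ be a nontrivial generalized Pauli string on the $m$ mobile labels, and $P_s$ any such string on the static labels in $\Lambda_A$. Put $\bar P=M^{-1}\sum_j\tau^jP\tau^{-j}$. Since $\chi$ is an eigenvector of $\tau$,

$$|\langle P_sP\rangle_\chi|^2=|\langle P_s\bar P\rangle_\chi|^2\le\langle\bar P^\dagger\bar P\rangle_\chi .$$

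The projector onto $\mathcal E_\varphi$ is $\Pi=M^{-1}\sum_je^{-ij\varphi}\tau^j$. For $0<j<M$, the permutation $\tau^j$ has at most $M/2$ cycles. Hence $|{\rm tr}(\tau^jP')|\le q^{M/2}$ for every Pauli string $P'$. Also ${\rm tr}\,\bar P^\dagger\bar P\le2mq^M/M$, because disjoint translates of $P$ are orthogonal. The average over *any* orthonormal basis of the eigenspace is therefore at most

$$\frac{{\rm tr}\,\Pi\bar P^\dagger\bar P}{{\rm tr}\,\Pi}\le\frac{2m/M+Mq^{-M/2}}{1-Mq^{-M/2}}\longrightarrow0 .$$

There are only boundedly many strings $P_sP$ at fixed $l$. So, on average, the state of $\Lambda_A$ approaches the product of its static marginal with the maximally mixed state of $m$ labels. Its mean entropy is at least $m\log q-o(1)$. With (C1), this completes the proof of Theorem 3. ∎

**Continuity in model II.** Fix $k$ with $2^k>l$, so that $A\subset B_k$. Below, $o_k(1)$ denotes an error that vanishes as $k\to\infty$, uniformly in $\beta$.

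By (B3), all scales from $k$ upward are good with probability $1-o_k(1)$. Each standard eigenstate is then within $o_k(1)$ of one in which $B_k$ is cut off and holds a definite set of labels. If none of these labels is mobile, the state of $B_k$ is a vector $|f\rangle$ from a fixed orthonormal basis. This basis consists of the eigenvectors of $H_{B_k}$ with definite colors on all labels.

For such eigenstates, $S(A;\Psi)=\langle F_k\rangle_\Psi+o_k(1)$, where

$$F_k=\sum_fS(A;f)\,|f\rangle\langle f|$$

is a local observable of norm at most $l\log\mathsf d$. The remaining eigenstates have mean weight at most $2^{k+2}(2n-1)_++o_k(1)$, by the count of mobile labels above. Hence

$$\overline S(l,\beta)=\mathbb E\,\omega_\beta(F_k)+O\big(l\,2^k(2n(\beta)-1)_+\big)+o_k(1).$$

By (F), $\mathbb E\,\omega_\beta(F_k)$ and $n(\beta)$ are continuous in $\beta$. Letting first $\beta\to\beta_c$ and then $k\to\infty$ shows that $\overline S(l,\beta)$ is continuous at $\beta_c$. ∎

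## References

1. T. Grover, arXiv:1405.1471.
2. D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).
3. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
4. D. S. Borgnia et al., arXiv:2612.43760.
5. V. Khemani, S. P. Lim, D. N. Sheng and D. A. Huse, Phys. Rev. X **7**, 021013 (2017).
6. P. T. Dumitrescu, R. Vasseur and A. C. Potter, arXiv:1701.04827.
7. T. Thiery, F. Huveneers, M. Müller and W. De Roeck, arXiv:1706.09338.
8. A. Chandran, C. R. Laumann and V. Oganesyan, arXiv:1509.04285.
9. C. Chen, F. Burnell and A. Chandran, arXiv:1709.04067.
10. X. Li, S. Ganeshan, J. H. Pixley and S. Das Sarma, Phys. Rev. Lett. **115**, 186601 (2015).
11. Y.-T. Tu, Z.-J. Li and S. Das Sarma, arXiv:2608.00157.
12. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Secs. 5.3 and 6.2 (Springer, 1997).
13. M. P. Müller, E. Adlam, L. Masanes and N. Wiebe, Commun. Math. Phys. **340**, 499 (2015).
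14. P. Mazur, Physica **43**, 533 (1969).
15. A. Vikram, arXiv:2503.07729.
16. T. Mori, arXiv:1609.09776.
17. P. Brighi, M. Ljubotina and M. Serbyn, SciPost Phys. **15**, 093 (2023).
18. C. Wang and Z.-C. Yang, arXiv:2307.01993.
19. J. P. Keating, N. Linden and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).
20. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
21. M. Ippoliti and D. M. Long, arXiv:2509.04410.
22. A. Chandran, A. Pal, C. R. Laumann and A. Scardicchio, Phys. Rev. B **94**, 144203 (2016).
23. M. Faust and W. Liu, arXiv:2503.03632; M. Faust and I. Kachkovskiy, arXiv:2509.01927.
24. A. Winter, Commun. Math. Phys. **347**, 291 (2016).
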